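# Sign and size of the temperature dependence of the superconducting gap anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the anisotropy of a superconducting gap grows on heating, in BCS theory with an arbitrary Fermi surface and pairing symmetry. If no pairing channel is repulsive, the gap never becomes less anisotropic. If only one channel is attractive, it never becomes more anisotropic. We also prove a sharp bound on the change of the gap ratio between two momenta, and a sharp lower bound on the transition temperature of the second attractive channel. For Bi₂Sr₂CaCu₂O₈₊ₓ, a single attractive channel with nonrepulsive diagonal elements allows the ratio to change by a factor of less than 2.3, against a reported factor of 7.8.

---

The temperature dependence of the gap shape carries information on the pairing interaction. Ma *et al.* [1] reported that in Bi₂Sr₂CaCu₂O₈₊ₓ the ratio of the gaps along $\Gamma$–$\bar M$ and $\Gamma$–$X$ rises from 1.8 at $0.40T_c$ to at least 14 at $0.85T_c$. They regarded this growth as special to the cuprates and left open which models it excludes. Later photoemission work found a node on the zone diagonal [2], and both rigid [3] and temperature-dependent [4] gap shapes in underdoped samples.

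In theory, the shape is independent of temperature to leading order in the coupling [5]. Combescot gave exact equations for the correction and argued that it is usually small [6]. Its sign is known in particular models. The anisotropy grows for two bands with dominant intraband coupling [7], in an $s+d$ Ginzburg–Landau model [8], with interlayer pair tunneling [9], and near a nematic critical point [10]. It falls for purely interband coupling [11].

The central result of this paper is a general law for the sign: *a decrease of the gap anisotropy on heating requires a repulsive pairing channel, and an increase requires a second attractive channel.* It holds between any two temperatures, to all orders in the pairing kernel, and for gaps with nodes or complex phases. We then bound the size of the effect and apply the bound to Ref. [1]. All results are theorems about clean mean-field theory with a static interaction. We report no new measurement.

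We first fix the model. Let $\langle\cdot\rangle$ be the average, weighted by the density of states, over a compact Fermi surface with any number of sheets. The kernel $\Lambda(k,k')$ is continuous, Hermitian and independent of temperature, and $(\Lambda\psi)(k)=\langle\Lambda(k,\cdot)\psi\rangle$. Its eigenfunctions are the pairing channels. A channel is attractive if its eigenvalue is positive and repulsive if it is negative. With $k_B=1$ and cutoff $\omega$, the standard gap equation is

$$\Delta=\Lambda\big[F_T(|\Delta|)\,\Delta\big],\qquad F_T(r)=\ell(T)-f(r^2/T^2),\qquad \ell(T)=\ln\frac{2e^{\gamma}\omega}{\pi T}. \tag{1}$$

Here $\gamma$ is Euler's constant, $f(0)=0$, and

$$2yf'(y)=1-Y(y),\qquad Y(y)=\tfrac12\int_0^\infty \operatorname{sech}^2\!\Big(\tfrac12\sqrt{x^2+y}\Big)\,dx. \tag{2}$$

The Yosida function $Y$ falls strictly from 1 to 0. At zero temperature $F_0(r)=\ln(2\omega/r)$. The largest eigenvalue $\lambda_1>0$ fixes $T_c$ through $\ell(T_c)=1/\lambda_1$. By the gap at $T_c$ we mean a corresponding eigenfunction.

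On the range of $\Lambda$ define $Q(\Lambda\psi,\Lambda\psi')=\langle\psi^*\Lambda\psi'\rangle$, and write $Q(\Delta)=Q(\Delta,\Delta)$. The free energy relative to the normal state is

$$\Omega_T[\Delta]=Q(\Delta)-\langle H_T(|\Delta|)\rangle,\qquad H_T(r)=\int_0^r 2r'F_T(r')\,dr'. \tag{3}$$

For every $\eta$ in the range of $\Lambda$, a solution of Eq. (1) obeys

$$Q(\Delta,\eta)=\langle F_T(|\Delta|)\,\Delta^*\eta\rangle. \tag{4}$$

We distinguish two classes of kernels, whose intersection is the separable kernels.

*Class A has no repulsive channel.* It contains all sums of attractive separable terms, and all kernels $v(k-k')$ with nonnegative Fourier transform. The gap is a solution of Eq. (1) that minimizes $\Omega_T$.

*Class B has exactly one attractive channel.* An example is a separable attraction opposed by any positive semidefinite repulsion. The gap may be any nonzero solution of Eq. (1). When comparing gaps $\Delta_1,\Delta_2$ at temperatures $T_1,T_2$, we assume that they lie below the cutoff in the following sense. For each $T_j<T_c$, we require $F_{T_j}(|\Delta_j|)\ge1$ everywhere, and the same when $\Delta_j$ is replaced by the other gap rescaled to the same $Q$. This holds in the regime $\Delta,T\ll\omega$ for which Eq. (1) is intended.

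To compare anisotropies, write $\Delta=A\varphi$, where $A$ is the rms gap, and put $p=|\varphi|^2$, so that $\langle p\rangle=1$. We use the convex order [12]. The shape $p'$ is *more anisotropic* than $p$ if their distributions differ and $\langle c(p')\rangle\ge\langle c(p)\rangle$ for every convex function $c$. The inequality is then strict whenever $c''>0$. Indeed, up to a linear term, such a $c$ is a positive superposition of the functions $\max(p-t,0)$, whose averages determine the distribution.

This order includes the case in which every ratio of a larger to a smaller gap grows. If $p'/p$ is an increasing function of $p$, then $p'-p$ changes sign once, at some level $p=t$. Hence

$$c(p')-c(p)\ge c'(p)(p'-p)\ge c'(t)(p'-p),$$

and the right side averages to zero.

The proof uses one particular measure of anisotropy. Put

$$g(y)=\int_0^yf(y')\,dy',\qquad \kappa(y)=yf(y)-g(y).$$

By Eq. (2), $\kappa'=(1-Y)/2$, so $\kappa$ is increasing and $\kappa''>0$. For $\varepsilon>0$, let $N(p,\varepsilon)$ be the unique solution of $\langle\kappa(Np)\rangle=\varepsilon$. A more anisotropic shape has a strictly smaller $N$.

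For the gap at $T_j$, put $\varepsilon_j=\langle\kappa(|\Delta_j|^2/T_j^2)\rangle$, with $\varepsilon_j=0$ at $T_c$. Define

$$V(p)=\int_{\varepsilon_2}^{\varepsilon_1}\frac{d\varepsilon}{N(p,\varepsilon)}. \tag{5}$$

When $\varepsilon_1>\varepsilon_2$, this functional is strictly larger for a more anisotropic shape. It involves only the two gap magnitudes and the two temperatures, and not the kernel.

The precise form of the law is the following. *For $0<T_1<T_2\le T_c$ one has $\varepsilon_1>\varepsilon_2$, and*

$$\begin{aligned}V(p_1)&\le\ln(T_2/T_1)\le V(p_2)&&\text{in class A},\\ V(p_1)&\ge\ln(T_2/T_1)\ge V(p_2)&&\text{in class B}.\end{aligned} \tag{6}$$

*Moreover $V(p_1)\ne V(p_2)$, unless $\varphi_2$ is also the shape of a gap at $T_1$.* Thus the warmer gap is never the less anisotropic one in class A, and never the more anisotropic one in class B.

The proof has three steps. The first concerns a rigid shape. For $\Delta=\sqrt N\,T\varphi$, Eq. (3) reads

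$$\Omega_T/T^2=N\,[Q(\varphi)-\ell(T)]+\langle g(Np)\rangle. \tag{7}$$

Define

$$U(p,\varepsilon)=\inf_{N>0}\frac{\varepsilon+\langle g(Np)\rangle}{N}.$$

The $N$-derivative of this quotient is $[\langle\kappa(Np)\rangle-\varepsilon]/N^2$. The infimum is therefore attained at $N(p,\varepsilon)$, where it equals $\langle pf(Np)\rangle$, and $\partial_\varepsilon U=1/N(p,\varepsilon)$. Since $0\le g(y)=O(y^2)$, $U$ tends to $U(p,0)=0$ as $\varepsilon\to0$. Consequently

$$V(p)=U(p,\varepsilon_1)-U(p,\varepsilon_2).$$

For the gap at $T_j<T_c$, Eq. (4) with $\eta=\Delta_j$ gives $Q(\varphi_j)=\ell(T_j)-\langle p_jf(N_jp_j)\rangle$, where $N_j=A_j^2/T_j^2=N(p_j,\varepsilon_j)$. Inserting this in Eq. (7) gives $\Omega_{T_j}[\Delta_j]=-T_j^2\varepsilon_j$. We also obtain

$$Q(\varphi_j)+U(p_j,\varepsilon_j)=\ell(T_j). \tag{8}$$

Equation (8) holds at $T_c$ as well, where it reads $Q(\varphi_j)=1/\lambda_1$.

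The second step uses the shape $\varphi_i$ from one temperature as a trial state at the other temperature $T_j<T_c$. In class A, $\Omega_{T_j}[s\varphi_i]\ge\Omega_{T_j}[\Delta_j]$ for every amplitude $s$, by minimality. We show that in class B some $s\neq0$ gives the opposite inequality.

In class B the form $Q$ has only one positive direction. It is therefore negative semidefinite on the $Q$-orthogonal complement of any vector with $Q>0$. Both $Q(\Delta_j)$ and $Q(\varphi_i)$ are positive, by Eq. (4). This gives the reversed Cauchy–Schwarz inequality of Lorentzian geometry,

$$|Q(\Delta_j,\varphi_i)|^2\ge Q(\Delta_j)\,Q(\varphi_i).$$

Choose $s=Q(\Delta_j)/Q(\Delta_j,\varphi_i)$ and put $\eta=s\varphi_i-\Delta_j$. Then

$$Q(\Delta_j,\eta)=0,\qquad Q(\eta)\le0,\qquad |s|^2Q(\varphi_i)\le Q(\Delta_j).$$

Using Eq. (4), and dropping the subscript $T_j$,

$$\Omega[s\varphi_i]-\Omega[\Delta_j]=Q(\eta)-\Big\langle H(|\Delta_j+\eta|)-H(|\Delta_j|)-2F(|\Delta_j|)\operatorname{Re}(\Delta_j^*\eta)\Big\rangle. \tag{9}$$

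Now $H'=2rF$ and $H''=2(F-1+Y)$, with $Y=0$ at $T=0$. Hence $H(|z|)$ is a strictly convex function of the complex variable $z$ on the disk where $F(|z|)\ge1$. By the cutoff assumption and the bound on $|s|$, this disk contains all values of $\Delta_j$ and $s\varphi_i$. The right side of Eq. (9) is therefore nonpositive, and it is negative unless $\eta=0$.

The third step combines the first two. By Eq. (7) and the definition of $U$, the trial-state inequalities imply

$$Q(\varphi_i)+U(p_i,\varepsilon_j)\ \begin{cases}\ge\ell(T_j)&\text{in class A},\\ \le\ell(T_j)&\text{in class B}.\end{cases} \tag{10}$$

This also holds for $T_j=T_c$. To see it, expand $\varphi_i$ in the eigenfunctions with nonzero eigenvalues $\lambda_n$. Then $Q(\varphi_i)=\sum_n|c_n|^2/\lambda_n$ with $\sum_n|c_n|^2=1$. This sum is at least $1/\lambda_1$ in class A and at most $1/\lambda_1$ in class B.

Subtract Eq. (8), written for index $i$, from Eq. (10), and use $\ell(T_1)-\ell(T_2)=\ln(T_2/T_1)$. The choices $(i,j)=(2,1)$ and $(1,2)$ give the two sides of Eq. (6). In each class one of these makes $V$ positive, so $\varepsilon_1>\varepsilon_2$.

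Finally, suppose $V(p_1)=V(p_2)$. Then Eq. (10) is an equality for $(i,j)=(2,1)$. In class A, a multiple of $\varphi_2$ then minimizes $\Omega_{T_1}$. In class B, $\eta=0$. This completes the proof.

The comparison of $T=0$ with $T_c$ takes a simple form. Let $S=\langle p\ln p\rangle$, which vanishes for an isotropic gap and increases with anisotropy. Let $\Delta_{\rm BCS}=\pi e^{-\gamma}T_c$. *Then*

$$S(0)\le2\ln\frac{\Delta_{\rm BCS}}{A(0)}\le S(T_c)\quad\text{in class A}, \tag{11}$$

*and both inequalities are reversed in class B.*

To prove this, note that

$$\Omega_0[A\varphi]=A^2\Big[Q(\varphi)+\tfrac12S-\ln\frac{2\omega}{A}-\tfrac12\Big].$$

Its minimum over $A$ is $-2\omega^2e^{-2Q(\varphi)-S}$. By Eq. (4), the gap at $T=0$ sits at this minimum for its own shape $\varphi_0$, with

$$Q(\varphi_0)+\tfrac12S(0)=\ln\frac{2\omega}{A(0)}.$$

Also $1/\lambda_1=\ln(2\omega/\Delta_{\rm BCS})$. The comparison of $Q(\varphi_0)$ with $1/\lambda_1$ in the third step gives the left inequality. The second step, applied at $T=0$ to the shape at $T_c$, gives the right one. For a separable kernel both are equalities, and Eq. (11) reduces to Pokrovskii's formula [5,6].

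Equation (6) concerns the whole Fermi surface, whereas Ref. [1] measured two points. We therefore turn to the ratio $R=|\Delta(a)/\Delta(b)|$ at two momenta $a$ and $b$. Here we need neither the logarithmic form of Eq. (1) nor the cutoff assumption, and $k$ may range over the whole Brillouin zone. Suppose only that

$$\Delta_j=\Lambda(\chi_j\Delta_j),\qquad \rho_-\le\chi_2/\chi_1\le\rho_+,$$

where $\chi_1,\chi_2$ are positive bounded functions and $\Delta_1(a)\Delta_1(b)\neq0$.

*If $\Lambda$ has exactly one attractive channel, and $\Lambda(a,a)\ge0$ and $\Lambda(b,b)\ge0$, then*

$$\sqrt{\rho_-/\rho_+}\le R_2/R_1\le\sqrt{\rho_+/\rho_-}. \tag{12}$$

For the proof, put $B(\psi,\psi')=\langle\psi^*\Lambda\psi'\rangle$. By continuity of the kernel, $B$ extends to the point mass $\delta_a$ and still has only one positive direction. Define

$$\hat\Delta_j=\Delta_j/\langle\chi_j|\Delta_j|^2\rangle^{1/2},\qquad u_j=\chi_j\hat\Delta_j.$$

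Then $B(u_j,u_j)=1$ and $B(\delta_a,u_j)=\hat\Delta_j(a)$. By the reversed Cauchy–Schwarz inequality, we can choose the phase of $\Delta_2$ so that $B(u_1,u_2)=\cosh d$ with $d\ge0$.

The vectors $u_2-(\cosh d)\,u_1$ and $\delta_a-\hat\Delta_1(a)^*u_1$ are $B$-orthogonal to $u_1$. On that complement $-B$ is positive semidefinite, so the ordinary Cauchy–Schwarz inequality applies. It gives $|\hat\Delta_1(a)|^2\ge\Lambda(a,a)$ and

$$\big|\hat\Delta_2(a)-\hat\Delta_1(a)\cosh d\big|\le\sinh d\,\sqrt{|\hat\Delta_1(a)|^2-\Lambda(a,a)}. \tag{13}$$

If $\Lambda(a,a)\ge0$, then $|\hat\Delta_2(a)/\hat\Delta_1(a)|$ lies between $e^{-d}$ and $e^{d}$. The same holds at $b$, so $|\ln(R_2/R_1)|\le2d$.

It remains to bound $d$. Because $\Lambda$ is Hermitian,

$$\cosh d=\langle\chi_1\hat\Delta_1^*\hat\Delta_2\rangle=\langle\chi_2\hat\Delta_1^*\hat\Delta_2\rangle.$$

Put $q=\sqrt{\rho_+\rho_-}$. The bounds on $\chi_2/\chi_1$ imply

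$$q\chi_1+\chi_2\le(\sqrt{\rho_+}+\sqrt{\rho_-})\sqrt{\chi_1\chi_2}.$$

Multiply by $|\hat\Delta_1\hat\Delta_2|$, average, and apply the Cauchy–Schwarz inequality. Since $1+q\ge2\sqrt q$,

$$\cosh d\le\frac{\sqrt{\rho_+}+\sqrt{\rho_-}}{1+q}\le\cosh\Big(\frac14\ln\frac{\rho_+}{\rho_-}\Big).$$

Thus $e^{2d}\le\sqrt{\rho_+/\rho_-}$, which proves Eq. (12).

In BCS theory with an arbitrary fixed dispersion $\xi_k$, one has $E^2=\xi_k^2+|\Delta|^2$ and

$$\chi=\frac{\tanh(E/2T)}{2E}=T\sum_{n\in\mathbb Z}\frac1{(2n+1)^2\pi^2T^2+E^2}.$$

This function is decreasing and log-convex in $E^2$. Let $\Delta_{\max}$ bound the gap at both temperatures. At temperature $T_2$, a change of $E^2$ by at most $\Delta_{\max}^2$ changes $\chi$ by at most its factor at $E=0$, namely $h=x/\tanh x$ with $x=\Delta_{\max}/2T_2$. At fixed $E$, heating from $T_1$ to $T_2$ multiplies $\chi$ by a factor between $T_1/T_2$ and 1. We may therefore take $\rho_+=h$ and $\rho_-=T_1/(hT_2)$, which gives

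$$\frac{R_2}{R_1}\le e^{2d}\le\sqrt{\frac{T_2}{T_1}}\;\frac{\Delta_{\max}/2T_2}{\tanh(\Delta_{\max}/2T_2)}. \tag{14}$$

The bound is independent of the band structure and the coupling strength. It survives a temperature-dependent overall factor in $\Lambda$, which cancels from $\rho_+/\rho_-$.

Several checks show how far these statements can be improved. First, Eq. (12) is attained. For two bands with purely interband coupling, $R^2$ is proportional to $\chi(b)/\chi(a)$, which gives equality.

Second, for two bands the classes A and B exhaust all possibilities. As long as the same band carries the larger gap, the convex order is simply the order of the gap ratio. Equation (6) then says that this ratio is monotone in temperature. It increases if $\det\Lambda>0$ and decreases if $\det\Lambda<0$, in agreement with Refs. [7,11].

Third, no sign law holds for the remaining kernels as a class. Add a decoupled repulsive band to a two-band model with $\det\Lambda>0$. Alternatively, add a decoupled attractive band, too weak to order at $T_1$, to a model with $\det\Lambda<0$. Both kernels have two attractive channels and one repulsive channel. The added band has no gap, so the anisotropy grows in the first case and falls in the second.

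We can now say which models the numbers of Ref. [1] exclude. Take $T_1=0.40T_c$ and $T_2=0.85T_c$, and identify the maximum gap with the reported value, $2\Delta_{\max}/T_c=4.6$. Equation (14) gives

$$R_2/R_1\le e^{2d}<2.26.$$

The reported factor is at least $14/1.8\approx7.8$. Equation (14) would permit it only if $2\Delta_{\max}/T_c$ exceeded 18 somewhere in the zone. *No kernel with a single attractive channel and nonnegative diagonal elements at the two measured momenta reproduces these data, for any dispersion or coupling strength.*

A moderate repulsion at the $\Gamma$–$X$ point does not help. Call the two momenta $M$ and $X$, and keep $\Lambda(M,M)\ge0$. Then

$$|\hat\Delta_1(X)|=\frac{|\hat\Delta_1(M)|}{1.8},\qquad |\hat\Delta_2(X)|\le\frac{e^d\,|\hat\Delta_1(M)|}{14}.$$

Since $\coth d>2.58$, Eq. (13) at $X$ gives

$$\Big[\frac1{1.8^2}-\frac{\Lambda(X,X)}{|\hat\Delta_1(M)|^2}\Big]^{1/2}\ge\Big(\frac1{1.8}-\frac1{14}\Big)\coth d-\frac1{14}>1.17.$$

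Hence $-\Lambda(X,X)>|\hat\Delta_1(M)|^2\ge\Lambda(M,M)$. The repulsion at $X$ would have to exceed the attraction at $M$.

This application takes the numbers of Ref. [1] at face value, although the node found in Ref. [2] casts doubt on their gap along $\Gamma$–$X$. The theorems do not depend on those numbers. They also apply to a pure $d$-wave state, since both gaps then lie in one symmetry sector and $\Lambda$ may be restricted to it. There, growth of the anisotropy in the convex order requires a second attractive $d$-wave harmonic. Conversely, the loss of anisotropy near $T_c$ that Ref. [1] cites for lead requires a repulsive channel, or effects outside Eq. (1) such as retardation or scattering.

The strength of the second channel can be bounded as well. Take any kernel, in either class or in neither, and any nonzero solution of Eq. (1) at $0\le T<T_c$. Put

$$W=F_T(|\Delta|)-1/\lambda_1,\qquad\sigma=\langle pW\rangle.$$

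For $T>0$, $W=\ln(T_c/T)-f(|\Delta|^2/T^2)$. For $T=0$, $W=\ln(\Delta_{\rm BCS}/|\Delta|)$. So $W$ is fixed by the gap magnitude, $T$ and $T_c$. For $T>0$, $\sigma=\ln(T_c/T)-V(p)$ is the slack in the left inequality of Eq. (6) for the pair $(T,T_c)$.

*If $\sigma>0$, there is an attractive channel with eigenvalue $\lambda_2<\lambda_1$ whose bare transition temperature, defined by $\ell(T_{c2})=1/\lambda_2$, satisfies*

$$T_{c2}\ge T_c\exp\big(-\langle pW^2\rangle/\sigma\big). \tag{15}$$

The proof applies Temple's argument [13] to the projected gap equation, which Combescot wrote down at $T=0$ [6]. Let $v_n$ be the orthonormal eigenfunctions with $\lambda_n\ne0$. Put $c_n=\langle v_n^*\varphi\rangle$ and $m_n=1/\lambda_n-1/\lambda_1$. Equation (1) gives $\langle v_n^*W\varphi\rangle=m_nc_n$. Therefore

$$\sigma=\sum_nm_n|c_n|^2,\qquad\langle pW^2\rangle\ge\sum_nm_n^2|c_n|^2.$$

Only subleading attractive channels have $m_n>0$, so one must exist. The smallest positive $m_n$ is $m_*=\ln(T_c/T_{c2})$. Then

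$$\langle pW^2\rangle\ge m_*\sum_{m_n>0}m_n|c_n|^2\ge m_*\sigma,$$

which is Eq. (15).

The bound is attained. Take a continuous gap with $\sigma>0$, for which $W$ is not constant where $p>0$. Put $m=\langle pW^2\rangle/\sigma$, and suppose that $\langle pW^3\rangle\le m\langle pW^2\rangle$. The functions $(m-W)\varphi$ and $W\varphi$ are orthogonal. Let $\Lambda$ be the rank-two kernel with these eigenfunctions and with inverse eigenvalues $1/\lambda_1$ and $1/\lambda_1+m$. The decomposition

$$F_T\varphi=\frac1{\lambda_1}\Big(1-\frac Wm\Big)\varphi+\Big(\frac1{\lambda_1}+m\Big)\frac Wm\,\varphi$$

shows that Eq. (1) holds, with equality in Eq. (15).

This solution is also the equilibrium state. Since $H_T$ is concave in $|\Delta|^2$,

$$\Omega_T[\Delta']-\Omega_T[\Delta]\ge Q(\Delta')-\langle F_T(|\Delta|)\,|\Delta'|^2\rangle.$$

The form on the right has $\varphi$ as a null vector. On $W\varphi$ it equals $m\langle pW^2\rangle-\langle pW^3\rangle\ge0$. It is therefore nonnegative on the range of $\Lambda$.

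As an example, a zero-temperature gap $\Delta_0\cos2\theta$ on a circular Fermi surface has $\sigma=\ln(2.14T_c/\Delta_0)$ and $\langle pW^2\rangle=\sigma^2+\pi^2/12-3/4$. An amplitude about 5% below the separable value, $\sigma=0.05$, already forces $T_{c2}\ge0.22T_c$.

In summary, the direction in which the gap anisotropy changes with temperature reveals the sign of the subleading pairing channels. Growth on heating is the rule for purely attractive BCS interactions and is not special to the cuprates. It is impossible with a single attractive channel, and Eqs. (12) and (15) give sharp quantitative limits. The sign law compares whole gap distributions, so it does not fix the motion of every individual gap ratio. Its extension to retarded interactions and to disordered superconductors remains open.

---

[1] J. Ma, C. Quitmann, R. J. Kelley, H. Berger, G. Margaritondo, and M. Onellion, arXiv:cond-mat/9404056.

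[2] H. Ding *et al.*, Phys. Rev. B **54**, R9678 (1996).

[3] A. Kanigel *et al.*, Phys. Rev. Lett. **99**, 157001 (2007).

[4] W. S. Lee *et al.*, Nature **450**, 81 (2007).

[5] V. L. Pokrovskii, Sov. Phys. JETP **13**, 447 (1961).

[6] R. Combescot, arXiv:cond-mat/9710115, Eqs. (6) and (8).

[7] H. Suhl, B. T. Matthias, and L. R. Walker, Phys. Rev. Lett. **3**, 552 (1959); P. J. Hirschfeld, M. M. Korshunov, and I. I. Mazin, Rep. Prog. Phys. **74**, 124508 (2011).

[8] J. Betouras and R. Joynt, arXiv:cond-mat/9501057.

[9] V. N. Muthukumar and M. Sardar, arXiv:cond-mat/9406046.

[10] A. Klein, Y.-M. Wu, and A. V. Chubukov, arXiv:1812.00521.

[11] O. V. Dolgov, I. I. Mazin, D. Parker, and A. A. Golubov, arXiv:0810.1476.

[12] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1934).

[13] G. Temple, Proc. R. Soc. London A **119**, 276 (1928).
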